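\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}

\title{All Stationary Measures of Space-Inhomogeneous\\
Three-State Quantum Walks with Generic Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}\ \
We determine the whole set of stationary measures of a three-state quantum walk on the line
whose coins have nonzero entries and carry algebraically independent phases. No eigenvector
ansatz and no growth condition are imposed. Every stationary measure comes from at most two
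eigenfunctions. If the two transmission amplitudes of each coin differ in modulus, one
eigenfunction suffices, and only a bounded number of the phases need be generic. For
generalized Grover coins the answer consists of three explicit families. One of them also
gives stationary measures of the one-defect models of Liu, Wang and Zhao that no
eigenfunction produces.

\section{Introduction}\label{sec-1}

A stationary measure of a quantum walk is a position distribution, possibly of infinite mass,
that stays fixed along some trajectory. Every eigenfunction with a unimodular eigenvalue gives
one. The defining condition is quadratic and involves all times, so it is much harder to find
the others or to rule them out.

For three-state walks, Konno \cite{konno} obtained stationary measures of the Grover walk. Wang
et al.\ \cite{wlw} and Endo et al.\ \cite{ekk} treated the Grover walk with a phase defect, and
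Kawai et al.\ \cite{kkk} introduced the method of reduced matrix. In 2023, Liu, Wang and Zhao
\cite{lwz} applied that method to two deformations of the one-defect Grover walk. For general
coins the eigenvalue problem was solved with transfer matrices by Endo et al.\ \cite{ekkt} and by
Kiumi et al.\ \cite{kiumi,kawk}. All these works deal with eigenfunctions. Describing the whole set
of stationary measures is posed as an open problem in \cite{ekkt} and \cite{lwz}, and \cite{ekkt}
asks in particular about measures that do not come from the eigenvalue problem. For two-state
walks with a diagonal coin, Konno and Takei \cite{kt} showed that all stationary measures are
uniform. We know of no complete description for three-state walks with mixing coins.

In this paper we solve the problem for coins $e^{iv_x}C_x$, where the $C_x$ are arbitrary unitary
matrices with nonzero entries and the phases $v_x$ are generic. Almost every phase sequence is
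generic, and generic phases can be arbitrarily small. Theorem~\ref{thm-all} lists all stationary
measures. Theorem~\ref{thm-block} needs only $N$ generic phases, for an absolute constant $N$, and
so applies to walks with finitely many defects. It implies that, almost surely, every stationary
measure of a walk with independent Haar coins comes from one eigenfunction.
Theorem~\ref{thm-grover} gives the explicit list for the coins of \cite{lwz}. A single defect does
not satisfy our hypothesis; for that case we obtain new stationary measures
(Proposition~\ref{prop-new}) but do not claim a complete list.

The closest result in spirit is that of Jaming and Mayeli \cite{jm}: on a finite graph with almost
any potential, the modulus of a Schr\"odinger evolution determines the state up to a phase. Here a
trajectory may be unbounded in space and need not be a discrete sum of eigenfunctions, so a
different method is needed. We count degrees of freedom in time windows, as in the dimension theory
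of difference equations \cite{wibmer}. A long window cannot determine many independent phases, and a
phase that it does not determine can be sent to zero by a valuation.

Section~\ref{sec-2} collects the local identities, Section~\ref{sec-3} contains the results and their
proofs, and Section~\ref{sec-4} discusses what remains open. Throughout, a \emph{window} is a finite
interval of times, $T$ is the time shift $(Tw)_n=w_{n+1}$, and the constants in $O(\cdot)$ are absolute.

\section{Preliminaries}\label{sec-2}

The coin at $x\in\Z$ is $\eta_xC_x$, where $|\eta_x|=1$ and
\[
C_x=\begin{pmatrix}a_x&b_x&c_x\\ d_x&e_x&f_x\\ g_x&h_x&k_x\end{pmatrix},\qquad \Delta_x=\det C_x .
\]
We always assume that $C_x$ is unitary and has nonzero entries. Write a function
$\Psi\colon\Z\to\C^3$ as $\Psi(x)=(r(x),u(x),l(x+1))^{\top}$. We call $s(x)=(r(x),l(x))^{\top}$ its value
at the \emph{edge} $x$, which joins the sites $x-1$ and $x$. When a site $x$ is fixed we omit it, and a
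prime refers to $x+1$. As in \cite{lwz}, the trajectory $\Psi_n=\U^n\Psi$ is defined by
\begin{equation}\label{evo}
(r'_{n+1},\,u_{n+1},\,l_{n+1})^{\top}=\eta C\,(r_n,\,u_n,\,l'_n)^{\top}.
\end{equation}
Since $h\neq0$, the vector $\Psi_n(x)$ is a linear function of $r_n,l'_n,l_{n+1}$.

\begin{definition}
Put $\nu(\Psi)(x)=\|\Psi(x)\|^2$. A function $\Psi$ is \emph{stationary} if $\nu(\Psi_n)=\nu(\Psi)$ for all
$n\ge0$, and $\M(\U)$ is the set of the measures $\nu(\Psi)$ of stationary functions. For $|\lambda|=1$,
$E_\lambda$ is the space of all \emph{eigenfunctions} $\Psi\colon\Z\to\C^3$ with $\U\Psi=\lambda\Psi$.
\end{definition}

The current $J_n(x)=|r_n(x)|^2-|l_n(x)|^2$ satisfies
$\|\Psi_{n+1}(x)\|^2-\|\Psi_n(x)\|^2=J_{n+1}(x)-J_{n+1}(x+1)$. Thus $\Psi$ is stationary if and only if
$J_n(x)$ does not depend on $x$ for each $n\geq1$.

\begin{definition}
For a set $I$ of sites, let $K$ be the field generated over $\Q$ by the entries of the $C_x$, $x\in I$,
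and their conjugates. We call $I$ \emph{generic} if the $\eta_x$, $x\in I$, are algebraically independent
over $K$. We put $\sigma_x=\eta_x\Delta_x\bar a_x/k_x$ and call $x$ \emph{reflecting} if $|\sigma_x|=1$, that
is, if $|a_x|=|k_x|$.
\end{definition}

\begin{remark}\label{rem-as}
As $K$ is countable, $I$ is almost surely generic when the $\eta_x$ are independent with atomless laws.
Our hypotheses are invariant under the \emph{mirror symmetry}, which sends $x$ to $-x$ and exchanges the
first and third components.
\end{remark}

The matrix in the next lemma is the transfer matrix of \cite{kawk}.

\begin{lemma}\label{lem-tr}
Put
\[
M(\xi)=\begin{pmatrix}\Delta(\bar e-\xi^{-1})&c\xi+\Delta\bar g\\ -g\xi-\Delta\bar c&\xi(\xi-e)\end{pmatrix},
\qquad\text{so that}\quad \det M(\xi)=(k\xi-\Delta\bar a)(a\xi-\Delta\bar k).
\]
\begin{enumerate}
\item[(1)] Solutions of \eqref{evo} satisfy $(k\xi-\Delta\bar a)s'=M(\xi)s$ with $\xi=T/\eta$. For a polynomial $Q$,
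the relation $Q(T)s=0$ implies $(T-\sigma)Q(T)s'=0$, and $Q(T)s'=0$ implies
$(T-\sigma)(T-1/\bar\sigma)Q(T)s=0$. On a window each step loses $O(1)$ times.
\item[(2)] Let $|\lambda|=1$ and $\xi=\lambda/\eta$. If $\lambda\ne\sigma$, the eigenvalue equation at $x$ is equivalent to
\[
s'=(k\xi-\Delta\bar a)^{-1}M(\xi)s,\qquad u=(dr+fl')/(\xi-e),
\]
and $M(\xi)$ is invertible.
\item[(3)] If $\lambda=\sigma$ and $|\lambda|=1$, the solutions with $s=0$ are the multiples of $\Psi(x)=(0,k,-h)^{\top}$,
for which $l'/r'=\bar ah/(\bar dk)$. Those with $s'=0$ are the multiples of $(b,-a,0)^{\top}$, for which
$l/r=\bar fk/(\bar ab)$. Both ratios are unimodular.
\end{enumerate}
\end{lemma}

\begin{proof}
The cofactor of each entry of $C$ is $\Delta$ times its conjugate. Using this and eliminating $u$ from
\eqref{evo} gives the first identity, and multiplication by the adjugate of $M$ gives the backward
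relation. Parts (2) and (3) follow by substitution; in (3), unitarity and $|a|=|k|$ give $|d|=|h|$ and $|b|=|f|$.
\end{proof}

A sequence killed on a window by a polynomial in $T$ with nonzero roots extends to an exponential
polynomial on $\Z$. If it has order $j$ and vanishes at $j$ consecutive times, it is zero. If it is bounded
on $\Z$, it is a \emph{trigonometric sum} $\sum_\alpha c_\alpha\alpha^n$ with \emph{frequencies} $|\alpha|=1$.

Next we rewrite stationarity at one site. Put $\rho^2=1-|g|^2$ and
\begin{gather*}
X_n=\bar ku_n-\bar hl'_n,\qquad Y_n=hu_n+kl'_n=\eta^{-1}l_{n+1}-gr_n,\qquad H_n=\rho^2|r_n|^2+|Y_n|^2,\\
kw_n=\eta\,d\,r_n+(\bar hg\,r_{n+1}-d\bar g\,l_{n+1})-\eta^{-1}\bar h\,l_{n+2}.
\end{gather*}
Then $\rho^2\|\Psi_n(x)\|^2=H_n+|X_n|^2$, and the middle row of \eqref{evo} becomes
\begin{equation}\label{mid}
\rho^2u_{n+1}=kX_{n+1}+\bar hY_{n+1}=\eta(\Delta\bar aX_n+dr_n)-d\bar gl_{n+1},
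\qquad\text{i.e.}\quad X_{n+1}=\sigma X_n+w_n .
\end{equation}
If $\|\Psi_n(x)\|^2=\mu(x)$ for all $n$, expanding $|X_{n+1}|^2$ gives
\begin{equation}\label{lin}
\sigma X_n\bar w_n+\bar\sigma\bar X_nw_n-(1-|\sigma|^2)\rho^2\mu(x)=|\sigma|^2H_n-H_{n+1}-|w_n|^2 .
\end{equation}

If $\eta$ is transcendental over a subfield $F$ of $\C$, the $\eta$-adic valuation of $F(\eta)$ extends to a
valuation $v\colon\C\to\Q\cup\{\infty\}$. It is trivial on $F$, and $v(\eta)=1$, $v(\bar\eta)=-1$. We write $[j]$ for
any number of valuation at least $j$.

\begin{lemma}\label{lem-slope}
Let $p,p',\theta\in\Q\cup\{\infty\}$ and $\beta\in\C$. Suppose that on a window
\[
v(A_n)\ge\min(p+n,\theta),\qquad v(B_n)\ge\min(p'-n,\theta),\qquad v(A_n+B_n-\beta)\ge\theta .
\]
For $n$ at distance at least $3$ from the ends, $v(A_n)\le p+n+2<\theta$ implies $p'-n\le p+n+5$, and
$v(B_n)\le p'-n+2<\theta$ implies $p+n\le p'-n+5$.
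\end{lemma}

\begin{proof}
We have $A_n=A_{n+3}+B_{n+3}-B_n+[\theta]$, so $v(A_n)\ge\min(p+n+3,\,p'-n-3,\,\theta)$. For the second
claim use $B_n=B_{n-3}+A_{n-3}-A_n+[\theta]$.
\end{proof}

\section{Main results}\label{sec-3}

We first show that a generic block forces two opposite frequencies at some edge. We then classify
the stationary measures for general coins and for generalized Grover coins.

\subsection{Rigidity on a generic block}

\begin{lemma}\label{lem-free}
Consider a solution of \eqref{evo} at a site $x$ on a window $W$, with $\|\Psi_n(x)\|^2=\mu(x)$ constant.
Let $F$ be a field, closed under conjugation, that contains the entries of $C$ and of $s_n$, $n\in W$.
Suppose that $\eta$ is transcendental over $F$ and that $s$ never vanishes at $\ell$ consecutive times of $W$.
After deleting $O(\ell)$ times at each end of $W$, we have
\begin{equation}\label{exp}
l'_n=\frac{l_{n+1}}{k\eta}+[0],\quad \bar l'_n=\frac ca\,\bar r_n+[1],\quad
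r'_{n+1}=\frac ck\,l_{n+1}+[1],\quad \bar r'_{n+1}=\frac{\bar r_n}{a\eta}+[0].
\end{equation}
Moreover $r'_nl'_n\ne0$, and $l_{n+1}\bar r_n$ does not depend on $n$.
\end{lemma}

\begin{proof}
Either $w_n=0$, which forces $r_n=l_{n+2}=0$, or $v(w_n),v(\bar w_n)\in[-1,1]$. Also $v(\sigma)=1$ and
$v(\bar\sigma)=-1$. Solve \eqref{mid} forwards for $X$ and backwards for $\bar X$. This gives
$p,p'\in\Q\cup\{\infty\}$ such that
\[
v(X_n)\ge\min(p+n,-1),\qquad v(\bar X_n)\ge\min(p'+2-n,0),
\]
with equality when $p+n<-1$ and when $p'+2-n<0$, respectively.

By \eqref{lin}, Lemma~\ref{lem-slope} applies to $A_n=\sigma X_n\bar w_n$ and $B_n=\bar\sigma\bar X_nw_n$ with
$\theta=-2$. Let $w_n\ne0$ and $\min(p+n,p'-n)<-9$. One implication of that lemma shows that both numbers
are below $-4$, and then the two implications give $|p-p'+2n|\le5$. Hence $w_n=0$ at all but $O(1)$ times
of the initial segment $p+n<-1$ and of the final segment $p'+2-n<0$. By our assumption on $s$, these
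segments have length $O(\ell)$.

Between them $v(X_n)\ge-1$ and $v(\bar X_n)\ge0$. Since $v(\bar Y_n)\ge0$, \eqref{mid} gives
$v(u_n),v(\bar u_n)\ge0$ there, apart from the first time. The expansions of $l'_n$ and $r'_{n+1}$ now follow
from the last and first rows of \eqref{evo}. The other two follow from the inverse relations
\[
\eta^{-1}\bar r_n=a\bar r'_{n+1}+d\bar u_{n+1}+g\bar l_{n+1},\qquad
\eta^{-1}\bar l'_n=c\bar r'_{n+1}+f\bar u_{n+1}+k\bar l_{n+1}.
\]
Consequently $\mu(x)=c\,l_{n+1}\bar r_n/(ak\eta)+[0]$. Two values of $l_{n+1}\bar r_n$ therefore differ by an
element of $F$ of positive valuation, that is, by zero.

If $l'_n=0$ or $r'_{n+1}=0$, then \eqref{exp} gives $r_n=l_{n+1}=0$. In the first case $u_n=0$, and in the
second $u_{n+1}=0$. Either way $\mu(x)=0$, so $s$ vanishes at all but the first time of $W$, a contradiction.
\end{proof}

Call a site \emph{loose} on a window if the three sequences $\sigma^n\bar w_n$, $\bar\sigma^nw_n$ and $1$ are
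linearly dependent there. For $z\le y$ put $P_{z,y}(T)=\prod_{z\le x<y}(T-\sigma_x)$.

\begin{lemma}\label{lem-loose}
Let $z\le y$. Let $F$ be a field, closed under conjugation, that contains the entries of $C_z,\dots,C_y$,
the phases $\eta_z,\dots,\eta_{y-1}$ and the entries of $s_n(z)$, $n\in W$. If $\eta_y$ is transcendental over $F$ and
$y$ is loose on $W$, then $P_{z,y}(T)s(y)=0$ on $W$ outside $O(1)$ intervals of length $O(y-z+1)$.
\end{lemma}

\begin{proof}
Put $P=P_{z,y}$ and $j=y-z$, and work at the site $y$. By Lemma~\ref{lem-tr}(1), $P(T)s$ has entries in $F$
once $W$ is shortened by $O(j+1)$. So $\omega_n=(P(T)w)_n$ is a combination of $\eta^{-1},1,\eta$ over $F$. If
$\omega_n=0$, then $(P(T)r)_n=(P(T)l)_{n+2}=0$. It suffices to confine the times with $\omega_n\ne0$.

Let $m$ and $\bar m$ be the minima of $v(w_n)$ and $v(\bar w_n)$ on the window. Suppose that $\omega_n\neq0$, and let
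$m_n$ be the minimum of $v(w)$ on $[n,n+j]$. Then $m_n\le v(\omega_n)\le1$. The polynomial $P$ is monic over
$F$ with $P(0)\ne0$, so solving $P(T)w=\omega$ in both directions gives $m\ge\min(m_n,-1)\ge m_n-2$. Thus
$v(w)\le m+2$ somewhere on $[n,n+j]$. Likewise $v(\bar w)\le\bar m+2$ somewhere on $[n,n+j]$.

Looseness gives $\alpha\sigma^n\bar w_n+\alpha'\bar\sigma^nw_n=\beta$ with $(\alpha,\alpha')\ne(0,0)$. Apply
Lemma~\ref{lem-slope} to these two terms, with $\theta=\infty$, $p=v(\alpha)+\bar m$ and $p'=v(\alpha')+m$. If
$\omega_n\ne0$ and $n$ is not within $j+3$ of the ends, then $p$ and $p'$ are both finite, and $n$ lies within $j+3$ of $(p'-p)/2$.
\end{proof}

\begin{proposition}\label{prop-rigid}
There is an absolute constant $N$ with the following property. If a block of $N$ consecutive sites is
generic and $\Psi$ is stationary, then there are an edge $y$ in the block and a unimodular $\lambda$ such that
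$s_{n+2}(y)=\lambda^2s_n(y)$ for all large $n$.
\end{proposition}

\begin{proof}
We use three large absolute constants $m$, $\ell$ and $q$, where $\ell$ is large compared with $m^2$. Take the
block to be $[-m-2,\ \ell q^{4q}+m+2]$. All the fields generated below include the conjugates of their generators.

\medskip\noindent\emph{Step 1: a window that determines few phases.}
For a window $W$ let $F_W$ be the field generated over $K$ by the entries of $s_n(1)$, $n\in W$. Let $t(S)$ be
the maximum of $\operatorname{trdeg}_KF_W$ over windows of length $S$. Then $t(S)\le4S$ and $t(qS)\le q\,t(S)$.
Hence one of the lengths $S=\ell q^j$, $1\le j\le4q$, satisfies
\[
t(qS)/q\ge t(S)-S/q .
\]
Put $E=K(\eta_1,\dots,\eta_S)$, and choose $W$ of length $S$ that maximizes $t'=\operatorname{trdeg}_E(EF_W)$.
Cutting a window of length $qS$ into $q$ pieces gives $t(qS)\le S+qt'$. Thus $t'\ge t(S)-D$, where
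$D=2S/q\ge\ell$, and
\begin{equation}\label{def}
\operatorname{trdeg}_{F_W}(EF_W)=S+t'-\operatorname{trdeg}_KF_W\ge S-D .
\end{equation}

\medskip\noindent\emph{Step 2: two frequencies on a window.}
We claim that there are an edge $y\in[1,S]$, a number $\Lambda\ne0$ and a window of length $\ell$ on which
\begin{equation}\label{two}
r_{n+2}(y)=\Lambda r_n(y),\qquad l_{n+2}(y)=l_n(y)/\bar\Lambda .
\end{equation}
We may assume that none of $s(1),\dots,s(S)$ vanishes at $\ell$ consecutive times. Only sites $x=O(D)$ will be
used, and all losses of times will be $O(D)$, which is a small fraction of $S$ when $q$ is large.

Let $W_x$ be $W$ with $x-1$ times deleted at each end. Let $F_x$ be generated over $K$ by
$\eta_1,\dots,\eta_{x-1}$ and the entries of $s_n(z)$ for $1\le z\le x$, $n\in W_z$. If $X$ denotes the first value of
$X_n$ at the site $x$ in $W_x$, then \eqref{mid} gives $F_{x+1}\subset F_x(\eta_x,X,\bar X)$.
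Furthermore, \eqref{lin} is a linear system over $F_x(\eta_x)$ in $X$, $\bar X$ and $(1-|\sigma|^2)\mu(x)$. Its
columns are independent unless $x$ is loose on $W_x$. So $F_{x+1}\subset F_x(\eta_x)$ whenever $x$ is not loose.

Call $y\ge z$ \emph{$z$-free} if $\eta_y$ is transcendental over $F_z(\eta_z,\dots,\eta_{y-1})$, and \emph{free} if
it is $y$-free. Since $\operatorname{trdeg}_{F_1}F_z\le3(z-1)$, \eqref{def} shows that at most $D_z=D+2z$ sites of
$[z,S]$ are not $z$-free. Consider the range $z\le y<z+9D_z+3$. If none of its sites is both loose and
$z$-free, then at most $D_z$ are loose. They contribute at most $2D_z$ extra generators, so at most $3D_z$
sites of the range are not free. Thus the range contains either a loose $z$-free site or three consecutive
free sites.

Suppose that the first alternative holds for $z=1$, giving $y_1$, and again for $z=y_1$, giving $y_2$. By
Lemma~\ref{lem-loose}, $P_{1,y_1}(T)s(y_1)=0$ and $P_{y_1,y_2}(T)s(y_2)=0$ outside $O(1)$ intervals of length
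$O(D)$. By Lemma~\ref{lem-tr}(1), the second relation makes $s(y_1)$ satisfy a recurrence of order $O(D)$ whose
roots are among $\sigma_x,1/\bar\sigma_x$ with $y_1\le x<y_2$. By genericity its polynomial is coprime to
$P_{1,y_1}$. Hence $s(y_1)$ vanishes on $W$ outside $O(1)$ intervals of length $O(D)$, contrary to our assumption.

So there are three consecutive free sites $y-1,y,y+1$. We apply Lemma~\ref{lem-free} to each, and write
$r,l$ for the values at the edge $y$. The site $y-1$ gives $r_nl_n\ne0$, and the site $y$ gives
$l_{n+1}\bar r_n=c_1\neq0$. The site $y+1$ shows that $l'_{n+1}\bar r'_n$ is constant. By \eqref{exp} at the site $y$,
\[
l'_{n+1}\bar r'_n=\frac{l_{n+2}\bar r_{n-1}}{ak\eta^2}+[-1],
\]
so $l_{n+2}\bar r_{n-1}=c_2\ne0$ is also constant. This is \eqref{two} with $\bar\Lambda=c_1/c_2$.

\medskip\noindent\emph{Step 3: a comparison solution.}
Shorten the window of \eqref{two} by $O(m)$. By Lemma~\ref{lem-tr}(1), each $\Psi_n(x)$ with $|x-y|\le m$ agrees on it
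with an exponential polynomial $\widetilde\Psi_n(x)$ of order $O(m)$. The equations \eqref{evo} and
$\|\widetilde\Psi_n(x)\|^2=\mu(x)$ are identities of order $O(m^2)$, so they hold for all $n\in\Z$. In particular
$\widetilde\Psi(x)$ is a trigonometric sum. There is thus a unimodular $\lambda$ such that $\tilde s(y)$ has frequencies
in $\{\pm\lambda\}$, and every other frequency of $\widetilde\Psi(x)$ is some $\sigma_z$.

Each $\widetilde\Psi(x)$ has at most $8$ frequencies. Indeed, let $\sigma_z,\sigma_{z'}\ne\pm\lambda$ be two of them. By
genericity, $\sigma_z/\sigma_{z'}$ can be the quotient of another pair of frequencies only if
$\lambda\in K\eta_i(\eta_z/\eta_{z'})^{\pm1}$ for some $i$. Such a monomial is determined by $\lambda$. It involves at most
three indices, one of which is $z$ or $z'$. Discard these indices and $\pm\lambda$. Since the norm is constant, the
remaining coefficient vectors are pairwise orthogonal in $\C^3$, so there are at most three of them.

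Call $x\in[y,y+m)$ \emph{exceptional} if $\sigma_x$ is a frequency of $\widetilde\Psi(x)$. Unless $\sigma_x=\pm\lambda$, this
frequency is absent at the edge $x$ and present at the edge $x+1$, and by Lemma~\ref{lem-tr}(2) it persists up to
the site $y+m$. So there are at most $10$ exceptional sites.

\medskip\noindent\emph{Step 4: propagation in time.}
The difference $\Phi=\Psi-\widetilde\Psi$ vanishes for $|x-y|\le m$ on a window $[n_1,n_1+2m]$. Suppose that its value at the
edge $y$ is nonzero at some later time, and let $n_*$ be the first such time. By mirror symmetry we may assume that
the $l$-component at that time is $\varepsilon_y\ne0$. Put $\varepsilon_{x+1}=\varepsilon_x/(\eta_xk_x)$ and
$n_x=n_*-1-(x-y)$. In \eqref{evo}, $r_n=u_n=l_{n+1}=0$ implies $l'_n=u_{n+1}=r'_{n+1}=0$. Induction on $n$ and $x$ therefore gives
\begin{equation}\label{front}
\Phi_n(x)=0\quad(n_1\le n<n_x),\qquad \Phi_{n_x}(x)=(0,0,\varepsilon_{x+1})^{\top},\qquad y\le x<y+m .
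\end{equation}
In particular $\mu(x)>0$ for these $x$, and so $\tilde s(x)\not\equiv0$ unless $x$ is exceptional.

Let $G$ be generated over $K$ by $\lambda$, $\varepsilon_y$, the coefficients of $\tilde s(y)$, and the
$\sigma_x$-coefficients of $\tilde s(x+1)$ for exceptional $x$. Then $\operatorname{trdeg}_KG=O(1)$. By
Lemma~\ref{lem-tr}(2), the field $G_x=G(\eta_y,\dots,\eta_{x-1})$ contains $\varepsilon_x$ and the entries of all $\tilde s_n(x)$.
For all but $O(1)$ sites, $\eta_x$ is transcendental over $G_x$. As $m$ is large, this holds at two consecutive
nonexceptional sites $x-1$ and $x$.

Apply Lemma~\ref{lem-free} to $\widetilde\Psi$ on arbitrarily long windows. The site $x-1$ gives $\tilde r_n(x)\ne0$ for all $n$. At
the site $x$ and the time $n=n_x$, stationarity and \eqref{front} give
$|\tilde l'_n+\varepsilon_x/(\eta k)|^2=|\tilde l'_n|^2$. By \eqref{exp} this reads
\[
\frac{c\,\varepsilon_x\,\overline{\tilde r_n(x)}}{ak\eta}+[0]=0,
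\]
which is impossible. Hence $s_n(y)=\tilde s_n(y)$ for all $n\ge n_1$.
\end{proof}

\subsection{General coins}

The next lemma handles pairs of opposite eigenvalues. We take $N\ge40$ from now on.

\begin{lemma}\label{lem-pair}
Let $\Psi^\pm\in E_{\pm\lambda}$ have a stationary sum. Let $I$ be a generic block of $40$ sites on which
$\sigma_x\ne\pm\lambda$, and suppose that both $\Psi^\pm$ are nonzero at its edges. Then $I$ contains a reflecting site,
and an edge at which $l^\pm=\tau\bar r^\pm$ for a common unimodular $\tau$.
\end{lemma}

\begin{proof}
Let $F_x$ be generated over $K$ by $\lambda$, the entries of $s^\pm$ at the first edge, their conjugates, and the phases of
$I$ to the left of $x$. It contains the entries of $s^\pm(x)$. At most $9$ of the $\eta_x$ are algebraic over $F_x$, so there
are four consecutive sites $x-2,\dots,x+1$ at which the phase is transcendental.

At such a site the form of $M$ shows that $s\ne0$ implies $r'l'\ne0$. It also shows that, if $l\ne0$, then $l'/r'$ is a
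nonconstant rational function of $\eta$. Hence $l^\pm(x)/r^\pm(x)\notin K$, and no nonzero row vector over $K$
annihilates $s^+(x)$ or $s^-(x)$.

Lemma~\ref{lem-free} for $\Psi^++\Psi^-$ at the site $x+1$ gives
\begin{equation}\label{cross}
l'^+\,\overline{r'^-}=l'^-\,\overline{r'^+}
\end{equation}
at the edge $x+1$. View these quantities as rational functions of $\eta=\eta_x$ over $F_x$, using $\bar\eta=1/\eta$. Put
$\xi_0=\Delta\bar a/k$ and $\eta_0=\lambda/\xi_0$. The second column of $M(\xi_0)$ is $-k^{-1}(\Delta\bar df,\ \xi_0fh)^{\top}$, so both rows are
nonzero. Thus $r'^+$ and $l'^+$ have poles at $\eta_0$, while $r'^-$ and $l'^-$ do not. The matrix $M(-1/\bar\xi_0)$ is invertible
and $-1/\bar\xi_0\ne\xi_0$, so $\overline{r'^-}$ is finite and nonzero at $\eta_0$. By \eqref{cross}, $\overline{r'^+}$ has a pole at $\eta_0$.
This forces $1/\bar\xi_0=\xi_0$, so $x$ is reflecting.

By \eqref{cross}, $l'^\pm=\tau\overline{r'^\pm}$ for some $\tau$. The currents $J^\pm=|r^\pm|^2-|l^\pm|^2$ and
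$j=\Re(r^+\overline{r^-}-l^+\overline{l^-})$ are the same at all edges, so they lie in $F_x$. At the edge $x+1$ they equal
$1-|\tau|^2$ times $|r'^\pm|^2$ and $\Re(r'^+\overline{r'^-})$. If $|\tau|\ne1$, then $\zeta=r'^+/r'^-$ solves
$J^-\zeta^2-2j\zeta+J^+=0$ with $J^-\ne0$. But $\zeta$ has a pole at $\eta_0$, so it is transcendental over $F_x$. Hence $|\tau|=1$.
\end{proof}

\begin{theorem}\label{thm-block}
Suppose that some block of $N$ consecutive sites is generic.
\begin{enumerate}
\item[(1)] Every $\mu\in\M(\U)$ is the measure of a stationary function $\sum_\alpha\Psi^\alpha$ with $\Psi^\alpha\in E_\alpha$, the sum
being finite at each site, and $\mu=\sum_\alpha\nu(\Psi^\alpha)$. Apart from one pair $\pm\lambda$, each eigenvalue that occurs is
$\sigma_x$ for a reflecting site $x$.
\item[(2)] If $|a_x|\ne|k_x|$ for all $x$, then
\[
\M(\U)=\{\nu(\Psi):\ \Psi\in E_\lambda,\ |\lambda|=1\}.
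\]
Here each $E_\lambda$ has dimension two and is given by Lemma~\ref{lem-tr}(2).
\end{enumerate}
\end{theorem}

\begin{proof}
Take a stationary trajectory with measure $\mu$. It is bounded at each site, so it has a pointwise limit along some
$n_j\to\infty$. Both $\U$ and $\U^{-1}$ are local. The trajectory of the limit therefore has measure $\mu$ at all times
$n\in\Z$, and it satisfies the relation of Proposition~\ref{prop-rigid} for all $n\in\Z$. By Lemma~\ref{lem-tr}(1) it is a
bounded exponential polynomial at each site, hence a trigonometric sum $\sum_\alpha\alpha^n\Psi^\alpha(x)$. Comparing coefficients
gives $\Psi^\alpha\in E_\alpha$, and averaging over $n$ gives the formula for $\mu$. For $\alpha\ne\pm\lambda$, $\Psi^\alpha$ vanishes at the edge
$y$. By Lemma~\ref{lem-tr}(2) it is then zero, unless $\alpha$ is some $\sigma_x$. This proves (1).

In case (2) only $\Psi^{\lambda}$ and $\Psi^{-\lambda}$ remain, and each is zero or is nonzero at every edge. By Lemma~\ref{lem-pair} they
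cannot both be nonzero.
\end{proof}

\begin{remark}
Independent Haar coins have the same law as $\eta_xC_x$, with $C_x$ Haar, $\eta_x$ uniform and all of these independent. Almost surely their entries are
nonzero and $|a_x|\ne|k_x|$. By Remark~\ref{rem-as}, part (2) then applies almost surely.
\end{remark}

Now let all of $\Z$ be generic, so that $\sigma_x\ne\pm\sigma_z$ for $x\ne z$. For a reflecting site $p$, Lemma~\ref{lem-tr} gives two
eigenfunctions with eigenvalue $\sigma_p$. The function $\Psi_p^{\to}$ vanishes for $x<p$ and equals $(0,k_p,-h_p)^{\top}$ at $p$. The function
$\Psi_p^{\leftarrow}$ vanishes for $x>p$ and equals $(b_p,-a_p,0)^{\top}$ at $p$. Every other nonzero eigenfunction is a multiple of one of these or is
nonzero at every edge.

\begin{theorem}\label{thm-all}
If $\Z$ is generic, then $\M(\U)$ consists exactly of the following measures:
\begin{enumerate}
\item[(a)] $\nu(\Psi)+\nu(\Phi)$, where $\Psi\in E_\lambda$, $\Phi\in E_{-\lambda}$ and $\Re\langle\Psi(x),\Phi(x)\rangle=0$ for all $x$
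(this includes $\Phi=0$);
\item[(b)] $\alpha\nu(\Psi_p^{\to})+\beta\nu(\Psi_q^{\leftarrow})$, where $\alpha,\beta>0$, the sites $p$ and $q$ are reflecting, and either $q<p$, or
\begin{equation}\label{match}
q=p+1\qquad\text{and}\qquad \frac{\bar a_ph_p}{\bar d_pk_p}=\frac{\bar f_qk_q}{\bar a_qb_q}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Take the function of Theorem~\ref{thm-block}(1), and apply Proposition~\ref{prop-rigid} to it on blocks far to the right and far to
the left. We find that two components which are both nonzero at all far right edges have eigenvalues equal up to sign, and likewise on the left.

If some component is nonzero at every edge, all eigenvalues therefore lie in one pair $\pm\lambda$. A sum $\Psi+\Phi$ with these eigenvalues is
stationary exactly when $\|\Psi(x)+\Phi(x)\|=\|\Psi(x)-\Phi(x)\|$ for all $x$. This is (a).

Otherwise there is at most one component proportional to some $\Psi_p^{\to}$, and at most one proportional to some $\Psi_q^{\leftarrow}$.
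Suppose that both occur, so that $p\ne q$. Since $\sigma_p\ne\pm\sigma_q$, the sum is stationary exactly when the cross current
$r^{\to}\overline{r^{\leftarrow}}-l^{\to}\overline{l^{\leftarrow}}$ is the same at all edges, that is, zero at all edges. This is automatic for $q<p$. For $q=p+1$ it is
\eqref{match}, by Lemma~\ref{lem-tr}(3).

For $q\ge p+2$ it would force $l^{\leftarrow}/r^{\leftarrow}\in K$ at the edge $p+1$. Up to a scalar, $s^{\leftarrow}(p+1)$ is obtained from a vector in $K^2$ with
nonzero entries by applying the adjugates of $M_z(\sigma_q/\eta_z)$, $p<z<q$. As functions of $\eta_q$, after each such step the degree of $r$ has
risen by two and exceeds that of $l$ by one. So the ratio is not in $K$, and this case cannot occur.
\end{proof}

\subsection{Models I and II}

For $\cos\gamma\ne0$ put $\kappa=1+e^{2i\gamma}$ and
\[
A^{(\gamma)}=\Pi-\frac\kappa6\begin{pmatrix}1&-2&1\\-2&4&-2\\1&-2&1\end{pmatrix},\qquad
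\Pi=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
\]
This is the coin of Model II in \cite{lwz}, and $A^{(0)}$ is the Grover matrix. The coin of Model I is
$G^{(\phi)}=e^{-i\phi}A^{(\phi)}$, so the two models have the same stationary measures. We consider the coins $e^{iv_x}A^{(\gamma)}$ for an
arbitrary real sequence $(v_x)$. All entries are nonzero, $\Delta=e^{2i\gamma}$, and every site is reflecting with $\sigma_x=e^{iv_x}$.
Call an eigenfunction \emph{real} if $l(x)=\overline{r(x)}$ at every edge.

\begin{theorem}\label{thm-grover}
Consider the walk with coins $e^{iv_x}A^{(\gamma)}$.
\begin{enumerate}
\item[(1)] For any phases, the real eigenfunctions span each $E_\lambda$. If $\Psi\in E_\lambda$ and $\Phi\in E_{-\lambda}$ are real, then
$\nu(\Psi)+\nu(\Phi)\in\M(\U)$.
\item[(2)] If the $e^{iv_x}$ are algebraically independent over $\Q(e^{2i\gamma})$, then $\M(\U)$ consists exactly of the measures $\nu(\Psi)$ of
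eigenfunctions, the measures in (1), and the measures $\alpha\nu(\Psi_p^{\to})+\beta\nu(\Psi_q^{\leftarrow})$ with $\alpha,\beta>0$, $q\le p+1$, $q\ne p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define the antilinear involution $\Theta\colon(r,u,l)\mapsto(\bar l,\bar u,\bar r)$. The matrix $A=A^{(\gamma)}$ satisfies $\bar A=A^{-1}$ and $\Pi A\Pi=A$.
Conjugating the equation $\lambda(r',u,l)^{\top}=\eta A(r,u,l')^{\top}$ therefore gives
$\lambda(\bar l',\bar u,\bar r)^{\top}=\eta A(\bar l,\bar u,\bar r')^{\top}$. Thus $\Theta$ preserves $E_\lambda$. Its fixed points, which are the real eigenfunctions,
span $E_\lambda$. For real $\Psi$ and $\Phi$, the trajectory $\lambda^n(\Psi+(-1)^n\Phi)$ has zero current at every edge, so it is stationary. This proves (1).

For (2) we use Theorem~\ref{thm-all}. Both sides of the equation in \eqref{match} equal $1$, which gives the third family. It remains to treat
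case (a) with $\Psi$ and $\Phi$ both nonzero. At most one site has $\sigma_x=\pm\lambda$, so we may assume that $-\lambda$ is not one of the $\sigma_x$.
Then an element of $E_{-\lambda}$ is determined by its value at any edge.

The function $\Psi$ is nonzero at all far edges on at least one side. On each such side, Lemma~\ref{lem-pair} or its mirror image gives a far
edge at which $l=\tau\bar r$ for both functions, with $|\tau|=1$. Multiply both functions by a common phase so that $\tau=1$ at one such edge. Then
$\Theta\Phi=\Phi$, so $\tau=1$ at all such edges. Hence $\Theta\Psi-\Psi$ vanishes at a far edge on each side, and so it is zero.
\end{proof}

\begin{remark}
For the Grover coin, the Lindemann--Weierstrass theorem shows that part (2) applies when the $v_x$ are nonzero rational multiples of square roots of
distinct primes, however fast they decay. Theorem~\ref{thm-block} also applies when $v_x=0$ outside a generic block of $N$ sites. Every stationary
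measure is then a finite sum of measures of eigenfunctions, with eigenvalues among $\pm\lambda$, $1$ and the $e^{iv_x}$.
\end{remark}

Finally we take the phases of \cite{lwz}: $v_x=0$ for $x\ne0$, and $\eta=e^{iv_0}\ne1$.

\begin{proposition}\label{prop-new}
Suppose that $\eta\ne-e^{-2i\gamma}$. Let $\lambda=e^{i\omega}$ satisfy $0<3|\cos(\omega-\gamma)|<|\cos\gamma|$ and $\pm\lambda\notin\{1,\eta\}$. There are real
$\Psi\in E_\lambda$ and $\Phi\in E_{-\lambda}$ such that the stationary measure $\nu(\Psi)+\nu(\Phi)$ is not the measure of any eigenfunction.
\end{proposition}

\begin{proof}
For $x\ne0$ and any eigenvalue $e^{i\omega}\ne1$, the transfer matrix has determinant $1$ and real trace $-4-6\cos(\omega-\gamma)/\cos\gamma$. On $x\ge1$ the
measure of such an eigenfunction is therefore an exponential polynomial with at most one exponentially growing term. For our $\pm\lambda$ the two traces
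are distinct and below $-2$. By Theorem~\ref{thm-grover}(1) we can choose real $\Psi$ and $\Phi$ that both grow as $x\to+\infty$. Then
$\mu=\nu(\Psi)+\nu(\Phi)$ has two different growing terms, and $\mu(0)>0$.

It remains to exclude an eigenfunction $\Xi$ with eigenvalue $1$. At $x\ne0$ the middle row of \eqref{evo} gives $r-2u+l'=0$, whence $l=r$ and $l'=r'$. The
equation at the origin then reads $\eta\Pi A^{(\gamma)}\Xi(0)=\Xi(0)$. The eigenvalues of $\eta\Pi A^{(\gamma)}$ are $\eta$ and $-\eta e^{2i\gamma}$, and neither is $1$. So
$\Xi(0)=0$ and $\nu(\Xi)\ne\mu$.
\end{proof}

\begin{remark}
We have not used the formulas of \cite{lwz}. The functions in the proofs there are built with a different value of $\lambda$ at the origin, and they need not
be stationary. In the notation of \cite[Theorem 3.2]{lwz}, take $\phi=0$, $\tau=\pi$, $\varphi_1=1$ and $\varphi_3=0$. The function is $(1,-1,0)^{\top}$ at every site
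except $-1$, where it is multiplied by $\eta$. Its measure is identically $2$, but $\|\Psi_2(2)\|^2=1+|\eta+2|^2/9<2$.
\end{remark}

\section{Conclusion remarks}\label{sec-4}

For generic phases, the stationary measures of a three-state walk with nonzero coin entries are now known completely. The eigenvalue problem yields all of
them when no site is reflecting. For generalized Grover coins there are two further families. Two eigenfunctions are really needed there: in
Theorem~\ref{thm-all}(b) with $q<p$, a single eigenfunction with the same support would have both eigenvalues $\sigma_p$ and $\sigma_q$.

The constant $N$ produced by the proof is very large, and we have not tried to reduce it. Our argument gives no complete list for walks without a generic block.
In particular, the classification for the homogeneous Grover walk and for a single phase defect remains open.

\end{document}
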